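\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem*{Hyp}{Hypotheses used}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label={\textbf{Step \arabic*.}},ref={Step \arabic*},leftmargin=*}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\pf}{\par\noindent\textsc{Proof}: }

\title{A short proof of the tail comparison between\\
an M-estimator and its influence function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mathieu proved that, in a Hilbert space and under adversarial corruption, the
tail of an M-estimator of location is bounded by the tail of the empirical mean
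of its influence function, plus an exponentially small term. We give a short
proof of this theorem. It rests on one inequality between two vectors, which
follows in one line from the monotonicity of the weight $\psi(r)/r$ and holds
however far apart the vectors are. No Jacobian, Taylor expansion or localization
of the estimator is needed, and what remains is to count the observations in a
ball. The statement obtained is slightly stronger than the original one. The same
inequality also gives Mathieu's bound on the bias.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 62F35; secondary 60E15.\\
\textbf{Keywords:} M-estimators, influence function, deviation inequalities,
corrupted data.

\section{Introduction}

A few abnormal observations are enough to ruin an empirical mean. A classical
remedy, due to Huber~\cite{huber} and revisited for heavy tails by
Catoni~\cite{catoni}, is to damp each residual with a score function $\psi$. In a
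Hilbert space, this means choosing the estimator $T(X_1^n)$ as a zero of
\[
Z_n(\theta)=\frac1n\sum_{i=1}^n g(X_i-\theta),
\qquad\text{where}\qquad g(x)=\frac{x}{\|x\|}\,\psi(\|x\|).
\]
The estimator is defined implicitly, whereas $Z_n(\theta)$ is an explicit average
to which concentration inequalities apply. At the true location parameter and in
finite dimension, $Z_n$ is the empirical mean of the influence function, up to an
invertible matrix~\cite{hampel}.

The main theorem of Mathieu~\cite[Theorem 1]{mathieu} transfers tail bounds from
the average to the estimator. Under the hypotheses recalled below, it states that
\begin{equation}\label{eq:original}
\P\big(\|T(X_1^n)-\theta\|\ge\lambda\big)
\le \P\big(\|Z_n(\theta)\|\ge\lambda\gamma/4\big)+e^{-n\gamma^2/32}
\qquad\text{for }0<\lambda<\beta/2,
\end{equation}
where $\gamma$ is a lower bound on $\psi'$ over $[0,\beta]$. The deviation bounds
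of~\cite{mathieu} for the Huber, Catoni and polynomial estimators are all deduced
from it. The aim of this article is to simplify its proof.

The only proof of~\eqref{eq:original} that we know is the original one, and it
goes through curvature. It computes the Jacobian of $Z_n$, bounds its quadratic
form, and deduces that a component of $Z_n$ is monotone along a random ray. It
then applies Taylor's inequality on a segment of that ray, and bounds the
derivative uniformly on the segment. The short analyses of Huber regression
in~\cite{sun,dorsi} follow a similar plan: one proves strong convexity in a ball,
and then uses convexity at an intermediate point to exclude a minimizer outside
the ball. For the present class of losses, Sch\"otz~\cite{schotz1} proved a
variance inequality that holds even in Hadamard spaces; see~\cite{schotz2} for
statistical applications. It involves $\psi'$ at the \emph{larger} of the
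distances from an observation to the two points being compared. For Huber's score
this vanishes beyond $\beta$, so distant points again require a separate argument.

We replace the curvature bound, its uniformity and the passage from local to
global by the single inequality
\begin{equation}\label{eq:intro}
\Big\langle g(a)-g(b),\frac{a-b}{d}\Big\rangle\ \ge\ \psi(r+d)-\psi(r),
\qquad d=\|a-b\|,\quad r=\min(\|a\|,\|b\|).
\end{equation}
Its right-hand side depends on the \emph{smaller} norm and is non-decreasing in
$d$. We can therefore compare $\theta$ directly with the estimator, wherever the
estimator lies. Averaging~\eqref{eq:intro} over the sample reduces the theorem to
a binomial tail bound.

Several ingredients are borrowed. The monotonicity of $\psi(r)/r$ is familiar from
iteratively reweighted least squares~\cite[Section 7.8]{huberronchetti}. It is
also used in~\cite{mathieu}, for the algorithm and, in infinitesimal form, for the
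Jacobian. Lower bounds on $\langle g(a)-g(b),a-b\rangle$, and algebraic proofs of
them, are classical for the $p$-Laplacian~\cite{bystrom,lindqvist}. They were
extended to general growth in~\cite{diening}, up to constants and under the
condition $\psi(r)\asymp r\psi'(r)$, which bounded scores do not satisfy. We have
not seen the form~\eqref{eq:intro} elsewhere, although so elementary an inequality
may well have been noticed before. Our counting step is that of~\cite{mathieu},
with slightly different bookkeeping. The pairing of a deterministic geometric
lemma with a binomial bound also appears in Minsker's analysis of the geometric
median~\cite{minsker}.

Section~\ref{sec:setting} gives the assumptions and states~\eqref{eq:intro}.
Section~\ref{sec:tail} contains the tail comparison, and Section~\ref{sec:bias}
applies the same inequality to the bias. The complete proof of the tail comparison
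consists of Sections~\ref{sec:proof_tail} and~\ref{sec:proof_lemma}. It uses no
result from~\cite{mathieu}.

\section{Setting and Notations}\label{sec:setting}

\subsection{Setting}

Let $\mathcal H$ be a real Hilbert space. We work under the first two assumptions
of~\cite{mathieu}.

\begin{Assumption}\label{ass:data}
The variables $X_1',\dots,X_n'$ are i.i.d.\ in $\mathcal H$ with law $P$. The
observations $X_1,\dots,X_n$ satisfy $X_i=X_i'$ for every $i$ outside a set
$\mathcal O$ with $|\mathcal O|<n/2$. The set $\mathcal O$ and the values
$(X_i)_{i\in\mathcal O}$ may depend on the whole sample.
\end{Assumption}

\begin{Assumption}\label{ass:psi}
The score $\psi:\R_+\to\R_+$ is continuous and concave, with $\psi(0)=0$. For some
$\beta,\gamma>0$, its derivative satisfies $\gamma\1\{r\le\beta\}\le\psi'(r)\le1$
wherever it exists.
\end{Assumption}

Note that $\gamma\le1$. Define the weight $w(r)=\psi(r)/r$ for $r>0$ and $w(0)=1$,
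so that
\[
\psi(r)=r\,w(r)\qquad\text{and}\qquad g(x)=w(\|x\|)\,x .
\]
Since $\psi$ is concave, $\psi(0)=0$ and $\psi(r)\le r$, \emph{the weight $w$ is
non-increasing on $\R_+$}. Integrating $\psi'$ over $[r,r+d]$ gives
\begin{equation}\label{eq:increment}
\psi(r+d)-\psi(r)\ \ge\ \gamma\lambda\,\1\{r\le\beta-\lambda\}
\qquad\text{for all }r\ge0\text{ and }0\le\lambda\le d.
\end{equation}
In particular, $\psi$ is non-decreasing, and it is positive on $(0,\infty)$.

All the geometry that we need is in the following lemma, proved in
Section~\ref{sec:proof_lemma}.

\begin{Lemma}\label{lem:key}
Let $\psi$ satisfy Assumption~\ref{ass:psi}, and let $a\ne b$ in $\mathcal H$. Set
$d=\|a-b\|$, $u=(a-b)/d$ and $r=\min(\|a\|,\|b\|)$. Then
\[
\langle g(a)-g(b),u\rangle\ \ge\ \psi(r+d)-\psi(r).
\]
\end{Lemma}

The bound is exact for every $\psi$, $r$ and $d$: equality holds when $a=-ru$ and
$b=-(r+d)u$.

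\subsection{Notations}

For $X\sim P$ and $\theta\in\mathcal H$, we write
\[
Z_n(\theta)=\frac1n\sum_{i=1}^n g(X_i-\theta),\qquad
Z_P(\theta)=\E[g(X-\theta)],\qquad
V_\theta=\E\big[\psi(\|X-\theta\|)^2\big],
\]
and $\rho(r)=\int_0^r\psi(t)\,dt$. The estimator $T(X_1^n)$ is any measurable
choice of a zero of $Z_n$, and $T(P)$ is any zero of $Z_P$. Uniqueness of these
zeros plays no role.

\section{Comparison of the tails of the estimator and of the influence function}
\label{sec:tail}

We keep the names used in~\cite{mathieu} for the two tails.

\begin{Definition}
For $\lambda>0$ and $\theta\in\mathcal H$, let
\[
t_T(\lambda;\theta,X_1^n)=\P\big(\|T(X_1^n)-\theta\|\ge\lambda\big),\qquad
t_{\IF}(\lambda;\theta,X_1^n)=\P\big(\|Z_n(\theta)\|\ge\lambda\big).
\]
\end{Definition}

\begin{Theorem}\label{th:tail}
Under Assumptions~\ref{ass:data} and~\ref{ass:psi}, let $\theta\in\mathcal H$
satisfy $V_\theta\le\psi(\beta/2)^2/2$, and suppose that $|\mathcal O|\le n/8$.
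Then, for every $\lambda\in(0,\beta/2]$,
\[
t_T(\lambda;\theta,X_1^n)\ \le\ t_{\IF}(\lambda\gamma/4;\theta,X_1^n)+e^{-n/32}.
\]
\end{Theorem}

The proof is in Section~\ref{sec:proof_tail}. Theorem 1 of~\cite{mathieu} is
inequality~\eqref{eq:original}, under the same assumptions and the same condition
on $V_\theta$, together with $|\mathcal O|\le n\gamma/8$ and a moment condition
(Assumption 3 there). Since $\gamma\le1$, we have $n\gamma/8\le n/8$ and
$e^{-n/32}\le e^{-n\gamma^2/32}$. Hence Theorem~\ref{th:tail} contains that result
in full, and it does not require the moment condition.

The exceptional event in the proof does not depend on $\lambda$ or on the choice
of the zero. The proof therefore also shows that, with probability at least
$1-e^{-n/32}$, every zero $T$ of $Z_n$ satisfies
\[
\min\big(\|T-\theta\|,\beta/2\big)\le\frac4\gamma\,\|Z_n(\theta)\|.
\]

\medskip
\noindent\textbf{Example:} Huber's score $\psi(r)=\min(r,\beta)$. Here
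$\psi(r+d)-\psi(r)=\min(d,(\beta-r)_+)$. Averaging Lemma~\ref{lem:key} as
in~\eqref{eq:average} below gives, for every sample and every $\theta$,
\[
\frac1n\sum_{i=1}^n
\min\Big(\|T(X_1^n)-\theta\|,\ \big(\beta-\|X_i-\theta\|\big)_+\Big)
\ \le\ \|Z_n(\theta)\|.
\]
An observation close to $\theta$ keeps contributing to the left-hand side when the
estimator moves far away, even though the radial curvature of its loss is then
zero. This is why no localization is needed.

\section{Bias of the estimator}\label{sec:bias}

To estimate $\E[X]$, one must also bound its distance to $T(P)$. Averaging
Lemma~\ref{lem:key} with respect to $P$, instead of over the sample, gives the
following result.

\begin{Theorem}\label{th:bias}
Under Assumption~\ref{ass:psi}, let $X\sim P$ satisfy $\E\|X\|<\infty$ and
$\E[\rho(\|X-\E[X]\|)]\le\rho(\beta/3)$. Then
\[
\|T(P)-\E[X]\|\ \le\ \frac2\gamma\,\|Z_P(\E[X])\|.
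\]
\end{Theorem}

The proof is in Section~\ref{sec:proof_bias}. Our condition on $\rho$ is part of
Assumption 3 of~\cite{mathieu}, so this recovers~\cite[Theorem 2]{mathieu}. It is
not used in the proof of Theorem~\ref{th:tail}.

\appendix

\section{Proof of Theorems}

\subsection{Proof of Theorem~\ref{th:tail}}\label{sec:proof_tail}

\begin{Hyp}
(i) $0<\lambda\le\beta/2$;\quad
(ii) $V_\theta\le\psi(\beta/2)^2/2$;\quad
(iii) $|\mathcal O|\le n/8$.
\end{Hyp}

Write $T=T(X_1^n)$, and let $N$ be the number of indices $i$ with
$\|X_i-\theta\|\le\beta/2$.

\begin{steps}
\item\label{step:det}
If $\|T-\theta\|\ge\lambda$, then $\|Z_n(\theta)\|\ge\gamma\lambda N/n$.
\pf Let $d=\|T-\theta\|$ and $u=(T-\theta)/d$. For every $i$, the vectors
$a=X_i-\theta$ and $b=X_i-T$ satisfy $a-b=du$. Let $r_i$ be the smaller of their
norms. Using $Z_n(T)=0$, then Lemma~\ref{lem:key}, then~\eqref{eq:increment}, we
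get
\begin{equation}\label{eq:average}
\|Z_n(\theta)\|\ \ge\ \langle Z_n(\theta)-Z_n(T),u\rangle
\ \ge\ \frac1n\sum_{i=1}^n\big(\psi(r_i+d)-\psi(r_i)\big)
\ \ge\ \frac{\gamma\lambda N}{n}.
\end{equation}
The last inequality holds because, by (i), each index counted by $N$ has
$r_i\le\beta/2\le\beta-\lambda$.

\item\label{step:count}
$\P(N<n/4)\le e^{-n/32}$.
\pf By Markov's inequality and (ii),
\[
\P\big(\|X_1'-\theta\|>\beta/2\big)\le\frac{V_\theta}{\psi(\beta/2)^2}\le\frac12 .
\]
So the number $N'$ of indices with $\|X_i'-\theta\|\le\beta/2$ is binomial with
mean at least $n/2$. By (iii), $N\ge N'-n/8$. Hoeffding's inequality
(Section~\ref{sec:tools}) gives
\[
\P(N<n/4)\le\P(N'<3n/8)\le e^{-2n(1/8)^2}=e^{-n/32}.
\]
\end{steps}

By \ref{step:det}, the event $\|T-\theta\|\ge\lambda$ implies that
$\|Z_n(\theta)\|\ge\lambda\gamma/4$ or $N<n/4$. The theorem follows from
\ref{step:count}. \qed

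\subsection{Proof of Theorem~\ref{th:bias}}\label{sec:proof_bias}

Let $a=X-\E[X]$, $b=X-T(P)$ and $d=\|T(P)-\E[X]\|$. We may suppose that $d>0$, and
we write the constant vector $a-b$ as $du$. Both $g(a)$ and $g(b)$ are integrable,
because $\|g(x)\|\le\|x\|$. The function $\rho$ is convex and strictly increasing,
with $\rho(0)=0$.

\begin{steps}
\item\label{step:rough} $d\le\beta/3$.
\pf This preliminary bound follows~\cite{mathieu}. By convexity and the
Cauchy--Schwarz inequality,
\[
\rho(\|a\|)-\rho(\|b\|)\ge\psi(\|b\|)\big(\|a\|-\|b\|\big)\ge\langle g(b),du\rangle,
\]
and the right-hand side has mean zero. Since $d=\|\E[b]\|\le\E\|b\|$, Jensen's
inequality gives $\rho(d)\le\E[\rho(\|b\|)]\le\E[\rho(\|a\|)]\le\rho(\beta/3)$.

\item $\|Z_P(\E[X])\|\ge\gamma d/2$.
\pf By Markov's inequality and the convexity of $\rho$,
\[
\P(\|a\|>2\beta/3)\le\frac{\rho(\beta/3)}{\rho(2\beta/3)}\le\frac12 .
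\]
Now use $\E[g(b)]=0$, Lemma~\ref{lem:key}, and~\eqref{eq:increment} with
$\lambda=d$. As $2\beta/3\le\beta-d$ by \ref{step:rough}, we obtain
\[
\|Z_P(\E[X])\|\ \ge\ \E\langle g(a)-g(b),u\rangle
\ \ge\ \gamma d\,\P(\|a\|\le\beta-d)\ \ge\ \gamma d/2 .
\]
This proves the theorem. \qed
\end{steps}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:proof_lemma}

The statement is symmetric in $a$ and $b$, so suppose that $\|a\|=r$ and set
$s=\|b\|$. Then $r\le s\le r+d$, hence $w(r)\ge w(s)\ge w(r+d)$. Since
$g(a)-g(b)=w(s)(a-b)+(w(r)-w(s))\,a$ and $\langle a,u\rangle\ge-r$,
\[
\langle g(a)-g(b),u\rangle
\ \ge\ w(s)\,d-\big(w(r)-w(s)\big)r
\ =\ w(s)(r+d)-\psi(r)
\ \ge\ \psi(r+d)-\psi(r). \tag*{\qed}
\]

\section{Technical tools}\label{sec:tools}

Apart from the inequalities of Markov, Jensen and Cauchy--Schwarz, we use only the
following case of~\cite[Theorem 1]{hoeffding}.

\begin{Theorem}[Hoeffding]
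If $B$ is a sum of $n$ independent random variables with values in $\{0,1\}$, then
$\P(B\le\E[B]-ns)\le e^{-2ns^2}$ for every $s>0$.
\end{Theorem}

\begin{thebibliography}{99}

\bibitem{bystrom}
J.~Bystr\"om. Sharp constants for some inequalities connected to the $p$-Laplace
operator. \emph{J. Inequal. Pure Appl. Math.} 6(2), Article 56, 2005.

\bibitem{catoni}
O.~Catoni. Challenging the empirical mean and empirical variance: a deviation
study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48, 1148--1185, 2012.

\bibitem{diening}
L.~Diening and F.~Ettwein. Fractional estimates for non-differentiable elliptic
systems with general growth. \emph{Forum Math.} 20, 523--556, 2008.

\bibitem{dorsi}
T.~d'Orsi, G.~Novikov and D.~Steurer. Consistent regression when oblivious
outliers overwhelm. arXiv:2009.14774, 2020.

\bibitem{hampel}
F.~R. Hampel, E.~M. Ronchetti, P.~J. Rousseeuw and W.~A. Stahel. \emph{Robust
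Statistics: The Approach Based on Influence Functions}. Wiley, 1986.

\bibitem{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58, 13--30, 1963.

\bibitem{huber}
P.~J. Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.}
35, 73--101, 1964.

\bibitem{huberronchetti}
P.~J. Huber and E.~M. Ronchetti. \emph{Robust Statistics}, 2nd edition. Wiley,
2009.

\bibitem{lindqvist}
P.~Lindqvist. \emph{Notes on the $p$-Laplace Equation}, 2nd edition. Report 161,
University of Jyv\"askyl\"a, 2017.

\bibitem{mathieu}
T.~Mathieu. Concentration study of M-estimators using the influence function.
\emph{Electron. J. Stat.} 16, 2022. Numbering follows arXiv:2104.04416.

\bibitem{minsker}
S.~Minsker. Geometric median and robust estimation in Banach spaces.
\emph{Bernoulli} 21, 2308--2335, 2015.

\bibitem{schotz1}
C.~Sch\"otz. Variance inequalities for transformed Fr\'echet means in Hadamard
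spaces. arXiv:2310.13668, 2023.

\bibitem{schotz2}
C.~Sch\"otz. Transformed Fr\'echet means for robust estimation in Hadamard spaces.
arXiv:2511.06933, 2025.

\bibitem{sun}
Q.~Sun, W.-X. Zhou and J.~Fan. Adaptive Huber regression. \emph{J. Amer. Statist.
Assoc.} 115, 254--265, 2020.

\end{thebibliography}
\end{document}
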